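\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\D}{\mathcal D}

\title{Braid orbits determine acyclic mutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The finest of the Fomin--Neville invariants of a totally proper quiver is the signed braid group orbit of its unipotent companion. We determine how strong this invariant is on mutation-acyclic quivers. The mutation class of an acyclic quiver consists exactly of those quivers in its orbit whose chordless cycles have prescribed winding numbers. The same holds for the quivers of weighted projective lines and del Pezzo surfaces, and in all these orbits the condition on cycles is equivalent to total properness. In contrast, there are totally proper quivers on four vertices that share an orbit but are not mutation equivalent.
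\end{abstract}

\maketitle

\section{Introduction}

A \emph{cyclically ordered quiver} (COQ) is a quiver whose vertices have been placed around a circle. S.~Fomin and S.~Neville \cite{FN} attach to a COQ an upper triangular matrix $U$, its \emph{unipotent companion}, and derive from it a hierarchy of invariants. At the top is the orbit of $U$ under the signed braid group, which we call the \emph{braid orbit} of the COQ. It determines the integral congruence class of $U$, the Alexander polynomial, and the Markov invariant.

The braid orbit is preserved by \emph{proper} mutations. It is therefore a mutation invariant of \emph{totally proper} quivers, for which every mutation sequence can be performed properly. Neville \cite{N} proved that this class contains all mutation-acyclic quivers. That gives necessary conditions for mutation-acyclicity and for mutation equivalence. In this paper we ask when the conditions are sufficient.

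A braid orbit usually contains quivers from many mutation classes, so we need a way to recognize the right ones. Call a COQ \emph{standard} if each of its chordless cycles has winding number $\pm1$ when the cycle is oriented, and $0$ when it is not. Totally proper COQs are standard. Being standard is a condition on one quiver, whereas total properness concerns a whole mutation class, which is usually infinite.

Our first result is a converse to Neville's theorem.

\begin{theorem}\label{thm:acyclic}
Let $Q_0$ be an acyclic quiver, ordered compatibly with its arrows. A quiver $Q$ is mutation equivalent to $Q_0$ if and only if $Q$ has a standard ordering whose braid orbit is that of $Q_0$.
\end{theorem}

Nothing is assumed here about the other quivers in the mutation class of $Q$. In particular, the braid orbit separates an acyclic mutation class from every other totally proper class.

Theorem~\ref{thm:acyclic} is a special case of a more general statement. Call a triangulated category \emph{pure} if the morphisms between the two objects of any exceptional pair lie in at most one degree.

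\begin{theorem}\label{thm:main}
Let $\D$ be a pure triangulated category.
\begin{enumerate}
\item[(a)] Suppose that the unipotent companion of a COQ is the Gram matrix of an exceptional sequence in $\D$. Then the COQ is totally proper if and only if it is standard.
\item[(b)] The bounded derived category $\D$ of an acyclic quiver, of a weighted projective line, or of a del Pezzo surface is pure. Any two standard COQs whose unipotent companions are Gram matrices of full exceptional sequences in such a category $\D$ have mutation equivalent quivers.
\end{enumerate}
\end{theorem}

It is tempting to expect that braid orbits classify all totally proper quivers. They do not.

\begin{theorem}\label{thm:counter}
There are infinitely many pairs of totally proper COQs on four vertices that have the same braid orbit but whose quivers are not mutation equivalent. There is no such pair on fewer vertices.
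\end{theorem}

Thus no invariant in the hierarchy of \cite{FN} is complete on totally proper quivers. We do not have a complete invariant for that whole class, nor a way to decide total properness outside the orbits covered by Theorem~\ref{thm:main}(a).

Neville and H.~Thomas \cite{NT} reproved the theorem of \cite{N} by means of exceptional sequences, and extended it to skew-symmetrizable matrices. They use the description of $C$-matrices due to D.~Speyer and Thomas \cite{ST}, in which one must know which roots are positive. Our criterion sees only the Gram matrix. Sign conditions on chordless cycles go back to \cite{BGZ}.

The new ingredient is Proposition~\ref{prop:lift}: in a pure category, the winding numbers of a Gram matrix control the actual degrees of the morphisms. Once the degrees are known, we follow the established route from algebras of global dimension two to cluster-tilting objects \cite{Am,AO,BFPPT}; see \cite{HI} for its silting version. Part (b) then rests on the connectivity theorems of \cite{BMRRT}, of C.~Fu and S.~Geng \cite{FG}, and of P.~Bousseau \cite{Bou} and A.~Nordskova and M.~Van den Bergh \cite{NV}.

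\subsection*{Overview of the paper}
Sections~\ref{sec:coq} and~\ref{sec:exc} fix notation and recall what we need about COQs and exceptional sequences. Section~\ref{sec:tech} relates winding numbers to degrees of morphisms. Theorems~\ref{thm:acyclic} and~\ref{thm:main} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}. Section~\ref{sec:app} gives applications.

\section{Cyclically ordered quivers and the braid group}\label{sec:coq}

Quivers have no loops or oriented $2$-cycles, and mutation equivalence is taken up to isomorphism. The exchange matrix $B=(b_{ij})$ has $b_{ij}>0$ when there are $b_{ij}$ arrows $i\to j$. We write $\In(k)$ and $\Out(k)$ for the sets of in- and out-neighbors of $k$, and $K_Q$ for the underlying simple graph of~$Q$.

\begin{definition}[\cite{FN}]
A \emph{cyclic ordering} is a linear ordering up to cyclic shifts. A \emph{wiggle} swaps two consecutive vertices that are not adjacent in $K_Q$.

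A vertex $k$ is \emph{proper} if, in the linear ordering that starts at $k$, all of $\Out(k)$ precedes all of $\In(k)$. The \emph{proper mutation} at $k$ mutates the quiver and moves $k$ past $\Out(k)$, but past no vertex of $\In(k)$. It is well defined up to wiggles.

A COQ is \emph{proper} if each vertex can be made proper by wiggles. It is \emph{totally proper} if every COQ obtained from it by wiggles and proper mutations is proper.
\end{definition}

Total properness passes to full subquivers \cite[Remark~14.5]{FN}.

\begin{definition}
Fix a linear ordering of $Q$ and a cycle $\mathcal O$ in $K_Q$ with a direction of traversal. Each step of $\mathcal O$ goes \emph{up} or \emph{down} in the ordering, and goes \emph{along} or \emph{against} the arrows. The \emph{winding number} is
\begin{equation}\label{eq:wind}
\wind(\mathcal O)=\#\{\text{down steps along arrows}\}-\#\{\text{up steps against arrows}\}.
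\end{equation}
It is unchanged by cyclic shifts and wiggles \cite{FN}. A COQ is \emph{standard} if each oriented chordless cycle, traversed along its arrows, has winding number $1$, and every other chordless cycle has winding number $0$.
\end{definition}

Winding numbers determine a cyclic ordering up to wiggles \cite{FN}, and chordless cycles generate $H_1(K_Q,\mathbb Z)$. So a quiver has at most one standard ordering up to wiggles. The next lemma underlies the uniqueness of totally proper orderings \cite[Theorem~14.3]{FN}. We include the short argument.

\begin{lemma}\label{lem:tp}
A totally proper COQ is standard.
\end{lemma}

\begin{proof}
We may assume that $K_Q$ is a cycle of length $\ell$, and we induct on $\ell$. If $\ell=3$, there is a path $u\to v\to w$, and properness at $v$ forces the ordering $(u,v,w)$. This ordering is standard.

Let $\ell\ge4$. If there is no path of length two, mutate at a source. This creates such a path, keeps the cycle non-oriented, and preserves the winding number. Now take a path $u\to v\to w$. After wiggles and a cyclic shift we have $u<v<w$ with $v$ proper. Mutating at $v$ and deleting $v$ replaces the path by arrows $u\to w$. The new cycle is totally proper, has the same winding number, and is oriented exactly when the old one was.
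\end{proof}

\begin{definition}
The \emph{unipotent companion} of a linearly ordered quiver is the unipotent upper triangular matrix $U$ with $u_{ij}=-b_{ij}$ for $i<j$. View $U$ as the Gram matrix of a bilinear form $\chi$ in a basis $(e_1,\dots,e_n)$. The \emph{signed braid group} acts by the sign changes $e_i\mapsto-e_i$ and the moves
\[
\sigma_i\colon (e_i,e_{i+1})\longmapsto\bigl(e_{i+1}-\chi(e_i,e_{i+1})\,e_i,\ e_i\bigr).
\]
The resulting Gram matrices form the \emph{braid orbit}.
\end{definition}

Cyclic shifts, wiggles and proper mutations preserve the braid orbit \cite[Theorem~19.1]{FN}.

\begin{example}
Order the acyclic triangle with double arrows $1\to2$, $2\to3$, $1\to3$ by $1<2<3$. Changing the sign of $e_2$ produces the Markov quiver, which is not mutation-acyclic. Its oriented cycle has winding number $2$. So the word ``standard'' cannot be dropped from Theorem~\ref{thm:acyclic}.
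\end{example}

\section{Exceptional sequences}\label{sec:exc}

All triangulated categories are $\mathbb C$-linear, and we assume that the spaces
\[
\Hom^*(X,Y)=\bigoplus_m\Hom^m(X,Y),\qquad \Hom^m(X,Y)=\Hom(X,Y[m]),
\]
are finite dimensional.

\begin{definition}
A sequence $(E_1,\dots,E_n)$ is \emph{exceptional} if $\Hom^*(E_i,E_i)=\mathbb C$ and $\Hom^*(E_j,E_i)=0$ for $j>i$. It is \emph{full} if it generates the category. Its \emph{Gram matrix} has entries $\sum_m(-1)^m\dim\Hom^m(E_i,E_j)$. This matrix is the unipotent companion of a unique linearly ordered quiver, \emph{the quiver of the sequence}.
\end{definition}

For an exceptional pair $(E,E')$, define $L_EE'$ by the triangle
\begin{equation}\label{eq:L}
\Hom^*(E,E')\otimes E\longrightarrow E'\longrightarrow L_EE'\longrightarrow .
\end{equation}
We use the following standard facts \cite{Bon}. Replacing consecutive terms $(E,E')$ by $(L_EE',E)$ is an invertible operation on exceptional sequences. It preserves fullness and lifts $\sigma_i$. The functor $L_E$ is fully faithful on the objects $X$ with $\Hom^*(X,E)=0$.

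Shifts lift the sign changes. Hence, if one matrix in a braid orbit is the Gram matrix of a (full) exceptional sequence in $\D$, then they all are.

\begin{lemma}\label{lem:pure}
The three kinds of categories in Theorem~\ref{thm:main}(b) are pure.
\end{lemma}

\begin{proof}
For del Pezzo surfaces this is due to Kuleshov and Orlov \cite{KO}. In the other cases $\D=D^b(\mathcal H)$ with $\mathcal H$ hereditary, and after shifting we may take the exceptional pair $(E,E')$ in $\mathcal H$. Since $\Ext^1(E',E)=0$, a nonzero map $E\to E'$ is injective or surjective \cite[Lemma~4.1]{HR}. If such a map exists, then $\Ext^1(E,E')$ is a quotient of $\Ext^1(E',E')$ or of $\Ext^1(E,E)$, so it vanishes.
\end{proof}

We recall the connectivity theorems that we need. Let $\nu$ be the Serre functor and put $F=\nu^{-1}[2]$.

\begin{theorem}[\cite{BMRRT,BMR,BKL,FG}]\label{thm:her}
Let $\D$ be the bounded derived category of an acyclic quiver or a weighted projective line, with $K_0(\D)$ of rank $n$. A rigid object of the cluster category $\D/F$ with $n$ non-isomorphic indecomposable summands is cluster-tilting. Any two cluster-tilting objects are connected by mutations, and the quivers of their endomorphism algebras are mutation equivalent.
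\end{theorem}

On a del Pezzo surface $F=-\otimes\omega^{-1}$. A full exceptional sequence of sheaves with direct sum $V$ generates a \emph{geometric helix} if $\Ext^m(V,F^kV)=0$ for all $m>0$ and $k\ge0$. The quiver of the helix is the quiver of the graded algebra $\bigoplus_{k\ge0}\Hom(V,F^kV)$; see \cite{BS}.

\begin{theorem}[{\cite[Theorem~1.1]{Bou}, \cite[Theorem~11.2]{NV}}]\label{thm:dp}
The quivers of any two geometric helices on a del Pezzo surface are mutation equivalent.
\end{theorem}

\section{Technical Lemmas}\label{sec:tech}

Let $(E_1,\dots,E_n)$ be an exceptional sequence in a pure category, with quiver~$Q$. By purity, vertices $i<j$ are adjacent exactly when $\Hom^*(E_i,E_j)\ne0$. In that case let $d_{ij}$ be the degree in which this space lives. Then $d_{ij}$ is odd if $i\to j$, and even if $j\to i$.

\begin{definition}
The sequence is \emph{normalized} if every $d_{ij}$ is $1$ or $2$. The \emph{holonomy} of a cycle $\mathcal O$ in $K_Q$ is
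\[
\hol(\mathcal O)=\sum_{\text{up steps}}(d_{ij}-1)-\sum_{\text{down steps}}(d_{ij}-1).
\]
\end{definition}

For adjacent $i<j$, put $t_{ij}=1$ if $i\to j$ and $t_{ij}=2$ if $j\to i$. Each $d_{ij}-t_{ij}$ is even, and \eqref{eq:wind} gives
\begin{equation}\label{eq:defect}
\hol(\mathcal O)+\wind(\mathcal O)=\sum_{\text{up steps}}(d_{ij}-t_{ij})-\sum_{\text{down steps}}(d_{ij}-t_{ij}).
\end{equation}

\begin{lemma}\label{lem:hol}
If a chordless cycle $\mathcal O$ has at least two up steps, then $\hol(\mathcal O)\in\{0,-1\}$.
\end{lemma}

\begin{proof}
Discard the objects not on $\mathcal O$, and induct on the length $\ell$.

Let $\ell=3$, so that $\hol(\mathcal O)=a-1-d_{13}$, where $a=d_{12}+d_{23}$. Apply $\Hom^*(E_1,-)$ to the triangle \eqref{eq:L} defining $L=L_{E_2}E_3$. The first term is concentrated in degree $a$ and the second in degree $d_{13}$, and both are nonzero. If $a=d_{13}$, then $\hol(\mathcal O)=-1$. Otherwise the map between them vanishes, so $\Hom^*(E_1,L)$ is nonzero in degrees $d_{13}$ and $a-1$. The pair $(E_1,L)$ is exceptional, so these degrees coincide and $\hol(\mathcal O)=0$.

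Let $\ell\ge4$. Choose a down step if there are at least two of them. Otherwise there are at least three up steps, and we choose one of those. Let $w<y$ be its endpoints, and let $x$ be the other neighbor of $w$.

Since another step goes in the same direction, the complementary arc from $w$ to $y$ is not increasing. By swapping consecutive orthogonal objects we may therefore make $w$ and $y$ consecutive. Replace the pair $(E_w,E_y)$ by the single object $L=L_{E_w}E_y$. This gives an exceptional sequence of length $\ell-1$. With $d=d_{wy}$, there is a triangle
\[
E_y\longrightarrow L\longrightarrow E_w[1-d]^{\oplus r}\longrightarrow,\qquad r>0 .
\]

Every remaining object other than $E_x$ is orthogonal to $E_w$. So it has the same morphisms to and from $L$ as it had to and from $E_y$. The object $E_x$ is orthogonal to $E_y$, because $\ell\ge4$. This leaves two cases.
\begin{itemize}
\item If $x<w$, then $\Hom^*(E_x,L)$ is nonzero, of degree $d'$ with $d'-1=(d_{xw}-1)+(d-1)$.
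\item If $x>w$, then $\Hom^*(L,E_x)$ is nonzero, of degree $d'$ with $d'-1=(d_{wx}-1)-(d-1)$.
\end{itemize}
In both cases the new sequence forms a chordless cycle with the same holonomy. The chosen step has disappeared and the other steps keep their directions, so at least two up steps remain.
\end{proof}

\begin{proposition}\label{prop:lift}
The quiver of an exceptional sequence in a pure category is standard if and only if the sequence can be normalized by even shifts of its objects.
\end{proposition}

\begin{proof}
Traverse each chordless cycle $\mathcal O$ in a direction in which it has at least two up steps. If $\mathcal O$ is oriented against this direction, then $\wind(\mathcal O)\le-2$ by \eqref{eq:wind}.

Suppose that $Q$ is standard. By the last remark, $\wind(\mathcal O)\in\{0,1\}$. By Lemma~\ref{lem:hol}, $\hol(\mathcal O)\in\{0,-1\}$. Their sum is even by \eqref{eq:defect}, so it is zero. Chordless cycles generate $H_1(K_Q,\mathbb Z)$, so there are even integers $a_i$ with $d_{ij}-t_{ij}=a_j-a_i$ for all adjacent $i<j$. The sequence $(E_i[a_i])$ is then normalized.

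Conversely, suppose that the sequence is normalized. Then $\wind(\mathcal O)=-\hol(\mathcal O)\in\{0,1\}$. An oriented cycle has nonzero winding number, so $\wind(\mathcal O)=0$ implies that $\mathcal O$ is not oriented. Suppose $\wind(\mathcal O)=1$. The reversed cycle has holonomy $1$, so by Lemma~\ref{lem:hol} the cycle $\mathcal O$ has only one down step. By \eqref{eq:wind}, every step of $\mathcal O$ then goes along the arrows. Thus $Q$ is standard.
\end{proof}

The next lemma is purely combinatorial. It is a case of the description of proper COQs by chordless cycles in \cite{FN}.

\begin{lemma}\label{lem:proper}
A standard COQ is proper.
\end{lemma}

\begin{proof}
Fix a vertex $k$ and start the linear ordering at $k$. Suppose that $K_Q$ contains an increasing path from $\In(k)$ to $\Out(k)$, and take a shortest one. Together with $k$, it forms a chordless cycle. Traverse this cycle from $k$ to the in-neighbor, and then along the path. The first step goes up and against an arrow. The only down step is the last one, and it also goes against an arrow. Hence the winding number is negative.

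Since the COQ is standard, the cycle must be oriented against the direction of traversal, with winding number $-1$. But it has at least two up steps, so its winding number is at most $-2$. This is a contradiction.

So no such path exists. Move to the end, keeping their relative order, all vertices that can be reached from $\In(k)$ by an increasing path (possibly of length zero). This is a sequence of wiggles, and it makes $k$ proper.
\end{proof}

The last lemma adapts the constructions of \cite{Am,BFPPT,HI}. We give a proof because the object $P$ below need not be tilting.

\begin{lemma}\label{lem:silt}
Let $\D$ be as in Theorem~\ref{thm:main}(b). Let $(S_1,\dots,S_n)$ be a normalized full exceptional sequence in $\D$, with quiver $Q$. Let $(P_n,\dots,P_1)$ be the dual exceptional sequence, so that $\Hom^*(P_i,S_j)=\mathbb C^{\delta_{ij}}$ in degree $0$. Put $P=\bigoplus P_i$. Then:
\begin{enumerate}
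\item[(i)] $\Hom^m(P,F^kP)=0$ for $k\ge0$ and $m>0$;
\item[(ii)] $\Hom^m(P,F^{-k}P)=0$ for $k\ge1$ and $m\le1$;
\item[(iii)] the algebra $\Pi=\bigoplus_{k\ge0}\Hom(P,F^kP)$ has quiver $Q$.
\end{enumerate}
\end{lemma}

In (iii), the arrows $j\to i$ are counted by $\Ext^1_\Pi(S_j,S_i)$.

\begin{proof}
The category $\D$ is the bounded derived category of a finite dimensional algebra of finite global dimension, and the $S_i$ form a simple-minded collection. By \cite[Theorem~6.1]{KY}, $P$ is a silting object, and the $S_i$ are the simple objects in the heart of a bounded $t$-structure. The functor $H=\Hom(P,-)$ is the zeroth cohomology functor. It identifies the heart with the modules over $\Lambda=\End(P)$. The aisle $\D^{\le0}$ contains $P$. It is the extension closure of the objects $S_i[m]$ with $m\ge0$, and it consists of the $X$ with $\Hom^m(X,S_i)=0$ for all $i$ and all $m<0$.

Serre duality gives
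\begin{equation}\label{eq:serre}
\Hom^m(FS_j,S_i)\cong\Hom^{2-m}(S_i,S_j)^\vee .
\end{equation}
The right side vanishes for $m<0$, since the sequence is normalized. Hence $F(\D^{\le0})\subseteq\D^{\le0}$, which gives (i). Claim (ii) follows from (i) and the duality
\[
\Hom^m(P,F^{-k}P)\cong\Hom^{2-m}(P,F^{k-1}P)^\vee .
\]

Let $M=\Hom(P,FP)$, a $\Lambda$-bimodule. The natural map $H(X)\otimes_\Lambda M\to H(FX)$ is bijective for $X\in\operatorname{add}P$. Every $X\in\D^{\le0}$ lies in a triangle $X'\to P'\to X\to$ with $P'\in\operatorname{add}P$ and $X'\in\D^{\le0}$, and both functors send this triangle to a right exact sequence. It follows that the map is surjective for all $X\in\D^{\le0}$, and then that it is bijective for all such $X$. Taking $X=F^kP$ shows that $\Pi$ is the tensor algebra of $M$ over $\Lambda$.

A $\Pi$-module is thus a $\Lambda$-module $Y$ with a map $Y\otimes_\Lambda M\to Y$, and this map is zero for each $S_i$. For an extension of $S_j$ by $S_i$, the map factors through $S_j\otimes_\Lambda M\to S_i$. Therefore
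\begin{align*}
\Ext^1_\Pi(S_j,S_i)&\cong\Ext^1_\Lambda(S_j,S_i)\oplus\Hom_\Lambda(H(FS_j),S_i)\\
&\cong\Hom^1(S_j,S_i)\oplus\Hom^2(S_i,S_j)^\vee,
\end{align*}
where the second line uses $FS_j\in\D^{\le0}$ and \eqref{eq:serre}. For a normalized sequence, this space has dimension $\max(b_{ji},0)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:acyclic} and~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
One direction is Lemma~\ref{lem:tp}. For the other, let $Q$ be a standard COQ in the given braid orbit. It is proper by Lemma~\ref{lem:proper}. Wiggles and proper mutations stay in the orbit, and wiggles preserve winding numbers. So it suffices to show that the proper mutation of $Q$ at a proper vertex $k$ is standard.

Write the linear ordering as $(k,A,A')$, with $\Out(k)\subseteq A$ and $\In(k)\subseteq A'$. By Proposition~\ref{prop:lift}, it is the quiver of a normalized exceptional sequence $(S_i)$. For $l\in A$, put $S_l'=L_{S_k}S_l$. Since $\Hom^*(S_k,S_l)$ lives in degree $1$, there is a triangle
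\begin{equation}\label{eq:tilt}
S_l\longrightarrow S_l'\longrightarrow S_k^{\oplus b_{kl}}\longrightarrow .
\end{equation}
Consider the exceptional sequence $\bigl((S_l')_{l\in A},\ S_k[-1],\ (S_j)_{j\in A'}\bigr)$. Its morphism spaces are as follows, for $l\in A$ and $j\in A'$.
\begin{itemize}
\item Within $A$, and within $A'$, they are unchanged.
\item $\Hom^*(S_l',S_k[-1])$ has dimension $b_{kl}$ and lives in degree $1$.
\item $\Hom^*(S_k[-1],S_j)$ has dimension $b_{jk}$ and lives in degree $1$.
\item By \eqref{eq:tilt}, $\Hom^*(S_l',S_j)$ vanishes outside degrees $1$ and $2$. Its Euler characteristic is $b_{jl}+b_{jk}b_{kl}$.
\end{itemize}
So the new sequence is normalized, and its quiver is $\mu_k(Q)$ with the ordering $(A,k,A')$. This is the proper mutation at $k$, and it is standard by Proposition~\ref{prop:lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Purity is Lemma~\ref{lem:pure}. Let $Q$ be a standard quiver of a full exceptional sequence in $\D$. Normalize the sequence by Proposition~\ref{prop:lift}, and take $P$ and $\Pi$ as in Lemma~\ref{lem:silt}.

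Suppose that $\D$ comes from an acyclic quiver or a weighted projective line. By (i) and (ii) with $m=1$, the image of $P$ in $\D/F$ is rigid. By (ii) with $m=0$, its endomorphism algebra is $\Pi$. Also by (ii), no $P_i$ is isomorphic to $F^kP_j$ with $k\ne0$, so the $P_i$ remain non-isomorphic in $\D/F$. Thus $P$ is cluster-tilting, with quiver $Q$ by (iii). Theorem~\ref{thm:her} finishes this case.

Now suppose that $\D$ comes from a del Pezzo surface. By \cite{KO}, each $P_i$ is a shift of a vector bundle or of a line bundle $\mathcal L$ on a $(-1)$-curve $C$. In the second case
\[
\Ext^1(\mathcal L,\mathcal L\otimes\omega^{-1})\cong H^0\bigl(C,\mathcal O_C(C)\otimes\omega^{-1}\bigr)=H^0(\mathbb P^1,\mathcal O)\ne0,
\]
which contradicts (i). So $P_i=V_i[a_i]$ with $V_i$ a vector bundle. Since $\omega^{-1}$ is ample, $\Hom(V_i,F^kV_j)\ne0$ for large $k$. Then (i) gives $a_i\le a_j$ for all $i$ and $j$, so the $a_i$ are equal. By (i) again, the $V_i$ generate a geometric helix. Its quiver is $Q$ by (iii), and Theorem~\ref{thm:dp} applies.
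\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
The simple representations of $Q_0$, in the given order, form a normalized full exceptional sequence whose quiver is $Q_0$. So $Q_0$ is standard, and it is totally proper by Theorem~\ref{thm:main}(a). This recovers the theorem of \cite{N}. Every quiver mutation equivalent to $Q_0$ therefore has a standard ordering in the braid orbit of $Q_0$. The converse is Theorem~\ref{thm:main}(b).
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

We begin with an elementary source of totally proper quivers.

\begin{lemma}\label{lem:plane}
Suppose that $b_{ij}=\det(v_i,v_j)$ for nonzero vectors $v_i\in\mathbb R^2$. Order the vertices counterclockwise by the directions of these vectors. The resulting COQ is totally proper.
\end{lemma}

\begin{proof}
The sets $\Out(k)$ and $\In(k)$ consist of the vectors in the two open half-planes bounded by $\mathbb Rv_k$. So every vertex is proper. Mutation at $k$ is realized by negating $v_k$ and replacing each other $v_j$ by $v_j+\max(b_{jk},0)v_k$. The latter map shears one half-plane and fixes the other, so it preserves the cyclic order of directions. Hence the new vectors realize the proper mutation at~$k$.
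\end{proof}

Fix an integer $N\ge1$. For integers $p>0$ and $q$ with $p+q=10N$, let $Q(p,q)$ be the COQ with ordering $(z,1,2,3)$ and
\[
b_{12}=2,\quad b_{23}=b_{31}=3,\quad b_{z1}=p,\quad b_{z2}=q,\quad b_{3z}=15N .
\]
It is totally proper, by Lemma~\ref{lem:plane} applied to
\[
v_z=(5N,\,5N-p),\qquad v_1=(1,1),\qquad v_2=(-1,1),\qquad v_3=(0,-3).
\]
Mutating at $1$ and exchanging the labels $1$ and $2$ gives
\begin{equation}\label{eq:shift}
Q(p,q)\longmapsto Q(p+10N,\ q-10N).
\end{equation}

\begin{lemma}\label{lem:same}
The COQs $Q(3N,7N)$ and $Q(8N,2N)$ have the same braid orbit.
\end{lemma}

\begin{proof}
Use the ordering $1<2<3<z$ on $Q(3N,7N)$. Then
\begin{gather*}
\chi(e_1,e_2)=-2,\qquad \chi(e_1,e_3)=3,\qquad \chi(e_2,e_3)=-3,\\
\chi(e_1,e_z)=3N,\qquad \chi(e_2,e_z)=7N,\qquad \chi(e_3,e_z)=-15N .
\end{gather*}
Apply $\sigma_3$, $\sigma_2$, $\sigma_1$ in turn, and negate the first vector. The new basis is $(e,e_1,e_2,e_3)$, where
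\[
e=-(e_z+28Ne_1+38Ne_2+15Ne_3).
\]
The values of $\chi(e,e_1)$, $\chi(e,e_2)$, $\chi(e,e_3)$ are $-28N$, $18N$, $15N$. So the new Gram matrix is the unipotent companion of $Q(28N,-18N)$. By \eqref{eq:shift}, this COQ arises from $Q(8N,2N)$ by two proper mutations.
\end{proof}

To separate the two mutation classes we use M.~Warkentin's forks. A \emph{fork} with \emph{point of return} $r$ is a non-acyclic quiver with all $|b_{ij}|\ge2$ for $i\ne j$, such that $\In(r)$ and $\Out(r)$ are acyclic and
\[
b_{ji}>\max(b_{ir},b_{rj})\qquad\text{for all } i\in\In(r),\ j\in\Out(r).
\]
Mutating a fork at a vertex $k\ne r$ gives a fork with point of return $k$ \cite[Lemma~2.5]{W}. Every oriented triangle in a fork passes through $r$, and its side opposite to $r$ is strictly heavier than the other two.

\begin{lemma}\label{lem:diff}
The quivers $Q(3N,7N)$ and $Q(8N,2N)$ are not mutation equivalent.
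\end{lemma}

\begin{proof}
Let $R=\mu_2(Q(3N,7N))$. This quiver has
\[
b_{21}=2,\quad b_{13}=b_{32}=3,\quad b_{2z}=7N,\quad b_{z1}=3N,\quad b_{z3}=6N .
\]
After exchanging the labels $1$ and $2$, the quiver $\mu_1(R)$ is the opposite of $Q(7N,3N)$. By \eqref{eq:shift}, mutations at $1$ and $2$ therefore produce only the quivers
\begin{equation}\label{eq:line}
R,\qquad Q\bigl((3+10k)N,(7-10k)N\bigr),\qquad Q\bigl((7+10k)N,(3-10k)N\bigr)^{\rm op},
\end{equation}
with $k\ge0$.

We claim that mutating any of these at $3$ or at $z$ gives a fork with that vertex as its point of return. Opposites of forks are forks, and quivers on at most two vertices are acyclic. So it suffices to list the changed entries, where $p$ and $q$ are as in \eqref{eq:line}:
\[
\begin{array}{lll}
\text{quiver}&\text{vertex}&\text{new entries}\\ \hline
Q(p,q)&3&b_{21}=7,\quad b_{2z}=45N-q\\
Q(p,q),\ q>0&z&b_{31}=15Np+3,\quad b_{32}=15Nq-3\\
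Q(p,q),\ q<0&z&b_{31}=15Np+3,\quad b_{21}=p|q|-2\\
R&3&b_{12}=7,\quad b_{z2}=11N\\
R&z&b_{21}=21N^2+2,\quad b_{23}=42N^2-3 .
\end{array}
\]
We have $p\ge3N$, $|q|\ge3N$ and $q\le7N$. Hence each new entry exceeds the two multiplicities joining its endpoints to the mutated vertex. This proves the claim.

By Warkentin's lemma, every quiver in the mutation class of $Q(3N,7N)$ is a fork or appears in \eqref{eq:line}. The quiver $Q(8N,2N)$ is not a fork, since it contains an oriented triangle with multiplicities $2,3,3$. It does not appear in \eqref{eq:line}, since no quiver there has a multiplicity equal to $8N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Lemmas~\ref{lem:same} and~\ref{lem:diff} give a pair for each $N$.

Now let $Q$ be totally proper with at most three vertices. If $Q$ is mutation-acyclic, apply Lemma~\ref{lem:tp} and Theorem~\ref{thm:acyclic}. Otherwise every quiver in its class is an oriented triangle, ordered along its arrows. For such a triangle, each of the moves $\sigma_1^{\pm1}$, $\sigma_2^{\pm1}$ agrees with a proper mutation, up to sign changes and a cyclic shift. So the braid orbit consists of sign changes of these triangles. A sign change that alters the quiver gives an acyclic triangle with nonzero winding number, which is not standard. Hence all totally proper members of the orbit lie in the class of $Q$.
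\end{proof}

\section{Applications}\label{sec:app}

A unipotent companion has no positive entries above the diagonal exactly when its quiver is acyclic and ordered compatibly with the arrows. So Theorem~\ref{thm:acyclic} and Lemma~\ref{lem:tp} give the following.

\begin{corollary}
A quiver is mutation-acyclic if and only if it has a standard ordering whose braid orbit contains a matrix with no positive entries above the diagonal. Two totally proper quivers, at least one of which is mutation-acyclic, are mutation equivalent if and only if they have the same braid orbit.
\end{corollary}

We can also describe an acyclic mutation class inside the root system. Let $Q_0$ be acyclic, with compatible ordering $1<\dots<n$. Let $(\,,\,)$ be the symmetric form with matrix $U+U^T$, and let $c=s_1\cdots s_n$ be the Coxeter element.

\begin{corollary}
A quiver $Q$ is mutation equivalent to $Q_0$ if and only if it has a standard ordering $1<\dots<n$ for which there are real roots $\beta_1,\dots,\beta_n$ with
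\[
s_{\beta_1}\cdots s_{\beta_n}=c\qquad\text{and}\qquad(\beta_i,\beta_j)=-b_{ij}\ \text{ for } i<j .
\]
\end{corollary}

\begin{proof}
The moves $\sigma_i$ induce the Hurwitz action on factorizations of $c$ into $n$ reflections, and this action is transitive \cite{IS}. So the displayed conditions say that $Q$ lies in the braid orbit of $Q_0$.
\end{proof}

Next we obtain totally proper quivers beyond the acyclic ones. For $t\ge3$ and integers $p_1,\dots,p_t\ge2$, let $C(p_1,\dots,p_t)$ be the following quiver. It has $t$ directed paths of lengths $p_1,\dots,p_t$ from a vertex $a$ to a vertex $b$, disjoint apart from their ends, and $t-2$ arrows $b\to a$.

\begin{corollary}\label{cor:can}
The quiver $C(p_1,\dots,p_t)$ is totally proper. Its mutation class consists of the standard quivers in its braid orbit.
\end{corollary}

\begin{proof}
The canonical algebra with these weights has global dimension two and is derived equivalent to a weighted projective line. Its simple modules form a normalized full exceptional sequence with quiver $C(p_1,\dots,p_t)$. Apply Proposition~\ref{prop:lift} and Theorem~\ref{thm:main}.
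\end{proof}

\begin{example}
The weights $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ give the mutation classes $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$ \cite{BG}. Total properness of the last two is obtained in \cite{N} by exhausting their mutation classes. Corollary~\ref{cor:can} proves it without computation, and it also covers the mutation-infinite classes of wild weight type.
\end{example}

For del Pezzo surfaces, the braid orbit can be replaced by the integral congruence class.

\begin{corollary}
Let $X$ be a del Pezzo surface. If the unipotent companion of a standard COQ is integrally congruent to the Euler form of $X$, then its quiver is the quiver of a geometric helix on $X$. Any two such quivers are mutation equivalent.
\end{corollary}

\begin{proof}
J.~Krah \cite{Kr} proved that any two exceptional bases of $K_0(X)$ are related by braid moves, sign changes and an isometry. So the companion is the Gram matrix of a full exceptional sequence on $X$. Now apply Theorem~\ref{thm:main}(b) and its proof.
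\end{proof}

\end{document}
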